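\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\FF{\mathbb{F}}
\def\ZZ{\mathbb{Z}}
\def\SS{{\mathfrak S}}
\def\bx{\mathbf{x}}
\def\P{\mathbf{P}}
\def\opi{\overline\pi}

\begin{document}

\title{0-Hecke algebra actions on coinvariants via alternants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang showed that the Demazure operators turn the coinvariant algebra of the symmetric group into the regular representation of the $0$-Hecke algebra, with a basis of Demazure atoms adapted to the projective indecomposable summands. We give a short proof, valid over any commutative ring. In place of descent monomials and straightening, it uses the divisibility of alternating polynomials by the Vandermonde determinant. The same argument applies to the weight lattice of any Weyl group.
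\end{abstract}

\maketitle

\section{Introduction}

The symmetric group $\SS_n$ permutes the variables of $\FF[\bx]:=\FF[x_1,\ldots,x_n]$, and its \emph{coinvariant algebra} $\FF[\bx]/(\FF[\bx]^{\SS_n}_+)$ is the quotient by the ideal generated by the symmetric polynomials without constant term. The module structure of this quotient is classical.

\begin{theorem}[Chevalley-Shephard-Todd]
Over a field of characteristic zero, the coinvariant algebra affords the regular representation of $\SS_n$.
\end{theorem}

The \emph{$0$-Hecke algebra} $H_n(0)$ is the $\FF$-algebra with generators $T_1,\ldots,T_{n-1}$, subject to $T_i^2=-T_i$ and the braid relations of the adjacent transpositions $s_1,\ldots,s_{n-1}$. It acts on $\FF[\bx]$ by $T_i\mapsto\opi_i:=\pi_i-1$, where $\pi_i$ is the \emph{Demazure operator}
\begin{equation}\label{eq:Demazure}
\pi_if:=\frac{x_if-s_i(x_if)}{x_i-x_{i+1}}.
\end{equation}
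These operators preserve degrees and commute with multiplication by symmetric polynomials, so they act on the coinvariant algebra. Huang~\cite{Huang} determined the resulting module.

\begin{theorem}[Huang]\label{thm:main}
Over any field, and also over $\ZZ$, the coinvariant algebra affords the regular representation of $H_n(0)$.
\end{theorem}

More precisely, let $D(w)$ be the descent set of $w\in\SS_n$, and put
\[
x_I:=\prod_{i\in I}x_1\cdots x_i,\qquad I\subseteq[n-1].
\]
Huang proved in \cite[Theorem~4.5]{Huang} that the \emph{Demazure atoms} $\opi_wx_{D(w)}$ form a basis of the coinvariant algebra, and that grouping them by descent sets gives Norton's projective indecomposable modules~\cite{Norton}. Our purpose is to give a simpler proof of this whole statement, which is Theorem~\ref{thm:A} below.

The proof in \cite{Huang} goes through the descent monomials of Garsia and Stanton \cite{GarsiaStanton} and Steinberg~\cite{Steinberg}. It first shows that they are the leading terms of the atoms. It then extends a straightening argument of Allen~\cite{Allen}, using the $P$-partition encoding of exponent vectors and two orders on monomials. Later generalizations by Huang and Rhoades~\cite{HuangRhoades} and by Rhoades and Wilson~\cite{RhoadesWilson} also work with deformations of the descent basis.

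We use no descent monomials and compute no leading terms of atoms. Writing $R=\ZZ[\bx]$, we prove instead that
\begin{equation}\label{eq:key}
R=R^{\SS_n}x_I+\sum_{i\in I}\pi_iR+\sum_{i\notin I}\opi_iR
\qquad\text{for every }I\subseteq[n-1].
\end{equation}
After multiplication by the complementary monomial $x_{I^c}$, this comes down to the fact that alternating polynomials are symmetric multiples of the Vandermonde determinant. Now take $I=D(w)$ and apply $\opi_w$ to (\ref{eq:key}). The first term yields the atom of $w$, the second vanishes, and the third involves only permutations longer than $w$. Hence the $n!$ atoms span $R$ over $R^{\SS_n}$, and a dimension count shows that they are a basis.

The choice of these atoms, and the way they are matched with Norton's basis of $H_n(0)$, are due to Huang. Our contribution is the proof by (\ref{eq:key}) that they are a basis. The sorting of monomials that we use is familiar from the bialternant definition of Schur functions \cite[\S I.3]{Macdonald}. Antisymmetrizing against a complementary monomial also occurs in the work of Lapointe~\cite{Lapointe} and of Gil, Lapointe, and Weiner~\cite{GLW}, who treat descent monomials in the Laurent ring by proving that a certain graph on $\SS_n$ is acyclic. For related triangularity results on modules attached to Steinberg's weights, see Samokhin and van der Kallen~\cite{SvdK}. We do not use the results of these three papers.

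Section~\ref{sec:Hecke} describes the regular representation of a $0$-Hecke algebra. Section~\ref{sec:A} proves Theorem~\ref{thm:main} in its precise form. Section~\ref{sec:W} obtains Huang's theorem for Weyl groups in the same way, and Section~\ref{sec:Q} raises two questions.

\section{Regular representation of the $0$-Hecke algebras}\label{sec:Hecke}

From now on $\FF$ is any commutative ring. Let $W$ be a finite Coxeter group with simple reflections $s_1,\ldots,s_r$ and length function $\ell$. The \emph{descent set} of $w\in W$ is $D(w):=\{i\in[r]:\ell(ws_i)<\ell(w)\}$; thus $i\in D(w)$ when some reduced word for $w$ ends in $s_i$. For $I\subseteq[r]$, write $I^c:=[r]\setminus I$ and let $w_0(I)$ be the longest element of the subgroup $\langle s_i:i\in I\rangle$. It is an involution with descent set $I$, and every $w$ with $D(w)=I$ has a reduced word that ends in a reduced word for $w_0(I)$; see \cite[Chapter~2]{BjornerBrenti}.

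The $0$-Hecke algebra $H=H_W(0)$ is generated over $\FF$ by $T_1,\ldots,T_r$, subject to $T_i^2=-T_i$ and the braid relations. The elements $T'_i:=T_i+1$ satisfy the braid relations too, so products along reduced words define $T_w$ and $T'_w$. The $T_w$ form an $\FF$-basis of $H$, and
\begin{equation}\label{eq:right}
T_wT'_i=0\quad\text{if }i\in D(w),\qquad T_wT_i=T_{ws_i}\quad\text{if }i\notin D(w).
\end{equation}
Following Norton~\cite{Norton}, set
\[
\P_I:=H\,T_{w_0(I)}T'_{w_0(I^c)}.
\]
Norton showed that over a field these are the projective indecomposable $H$-modules. Our proofs need only the following description of her basis.

\begin{lemma}\label{lem:regular}
Let $M$ be an $H$-module with elements $v_I$, $I\subseteq[r]$, such that $T_jv_I=0$ for all $j\notin I$. Suppose that the elements $b_w:=T_wv_{D(w)}$, $w\in W$, form an $\FF$-basis of $M$. Then $Hb_{w_0(I)}$ has basis $\{b_w:D(w)=I\}$, and there is an $H$-module isomorphism $M\to H$ taking $Hb_{w_0(I)}$ onto $\P_I$ for every $I$.
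\end{lemma}

\begin{proof}
If $\ell(s_iw)>\ell(w)$ then $D(s_iw)\supseteq D(w)$. When this inclusion is strict, $T_iT_w=T_{s_iw}$ has a right factor $T_j$ with $j\notin D(w)$, which kills $v_{D(w)}$. Therefore
\begin{equation}\label{eq:rule}
T_ib_w=\begin{cases}
-b_w,&\text{if }\ell(s_iw)<\ell(w),\\
b_{s_iw},&\text{if }\ell(s_iw)>\ell(w)\text{ and }D(s_iw)=D(w),\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
So the $b_w$ with $D(w)=I$ span a submodule. It is generated by $b_{w_0(I)}$, because each such $T_w$ has $T_{w_0(I)}$ as a right factor.

Now consider $c_w:=T_wT'_{w_0(D(w)^c)}\in H$. For $j\notin I$, the element $T'_{w_0(I^c)}$ has a left factor $T'_j$ and is killed by $T_j$, so the $c_w$ also obey (\ref{eq:rule}). Expanding the factors $T'_j=1+T_j$ and using (\ref{eq:right}) shows that $c_w$ is $T_w$ plus a combination of elements $T_u$ with $\ell(u)>\ell(w)$. Thus the $c_w$ form a basis of $H$, and $b_w\mapsto c_w$ is the required isomorphism.
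\end{proof}

\section{Coinvariant algebra in type $A$}\label{sec:A}

In this section $W=\SS_n$ and $R=\ZZ[\bx]$. We write $\opi_w$ for the operator by which $T_w$ acts. It is immediate from (\ref{eq:Demazure}) that
\begin{equation}\label{eq:fixed}
\pi_if=f\ \text{ if $s_i$ fixes $f$},\qquad \pi_if=0\ \text{ if $s_i$ fixes $x_if$}.
\end{equation}
Let $A:=\sum_{w\in W}(-1)^{\ell(w)}w$ and $x^\delta:=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, so that $A(x^\delta)$ is the Vandermonde determinant. We use two textbook facts.
\begin{itemize}
\item[(a)] For every $h\in R$ there is a $g\in R^W$ with $A(h)=g\,A(x^\delta)$ \cite[\S I.3]{Macdonald}.
\item[(b)] If $G$ is a finite group of automorphisms of a field $E$, then $E$ has dimension $|G|$ over the fixed field $E^G$ \cite[Chapter~VI, Theorem~1.8]{Lang}.
\end{itemize}

\begin{lemma}\label{lem:key}
For every $I\subseteq[n-1]$ we have
\[
R=R^Wx_I+\sum_{i\in I}\pi_iR+\sum_{i\notin I}\opi_iR.
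\]
\end{lemma}

\begin{proof}
Put $y:=x_{I^c}$, so that $yx_I=x^\delta$. Let $K$ be the additive group generated by those elements of $yR$ that are fixed by at least one $s_i$. Pairing $w$ with $ws_i$ shows that $A(K)=0$. We claim that
\begin{equation}\label{eq:shifted}
yR=R^Wx^\delta+K.
\end{equation}

Let $x^d=x_1^{d_1}\cdots x_n^{d_n}$ be a monomial in $yR$. If $d_i=d_{i+1}$ then $x^d\in K$. If $d_i<d_{i+1}$ then $s_ix^d$ is again in $yR$, since the exponents of $y$ weakly decrease, and so $x^d+s_ix^d\in K$. By sorting exponents, we find that each $h\in yR$ is congruent modulo $K$ to an integer combination $\sum c_dx^d$ in which every $d$ is strictly decreasing. Here $c_d$ is the coefficient of $x^d$ in $A(h)$, so $A(h)=0$ implies $h\in K$. For arbitrary $h\in yR$, choose $g$ as in (a). Then $h-gx^\delta$ lies in $yR$ and is killed by $A$, hence lies in $K$. This proves (\ref{eq:shifted}).

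It remains to divide (\ref{eq:shifted}) by $y$. Suppose that $f\in R$ and that $s_i$ fixes $yf$. If $i\in I$ then $s_i$ fixes $y$, hence also $f$, and (\ref{eq:fixed}) gives $f=\pi_if\in\pi_iR$. If $i\notin I$ then $s_i$ fixes $y/x_i$, hence also $x_if$, and (\ref{eq:fixed}) gives $f=-\opi_if\in\opi_iR$.
\end{proof}

\begin{lemma}\label{lem:basis}
The atoms $\opi_wx_{D(w)}$, $w\in W$, form a basis of $R$ over $R^W$.
\end{lemma}

\begin{proof}
Apply the $R^W$-linear operator $\opi_w$ to Lemma~\ref{lem:key} with $I=D(w)$. By (\ref{eq:right}) we get
\[
\opi_wR=R^W\,\opi_wx_{D(w)}+\sum_{i\notin D(w)}\opi_{ws_i}R.
\]
Every $ws_i$ in the sum is longer than $w$. By downward induction on $\ell(w)$, each $\opi_wR$ is contained in the $R^W$-span of the atoms. The case $w=1$ says that the atoms span $R$.

Let $E$ be the fraction field of $R$. Any $f/g\in E$ can be rewritten with the invariant denominator $\prod_{w\in W}w(g)$, so the $|W|$ atoms span $E$ over $E^W$. By (b) they are linearly independent.
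\end{proof}

\begin{theorem}\label{thm:A}
Over any commutative ring $\FF$, the images of the atoms $\opi_wx_{D(w)}$, $w\in\SS_n$, form an $\FF$-basis of the coinvariant algebra, and
\[
\FF[\bx]/(\FF[\bx]^{\SS_n}_+)=\bigoplus_{I\subseteq[n-1]}H_n(0)\,\opi_{w_0(I)}x_I\;\cong\;H_n(0)
\]
as left $H_n(0)$-modules. The summand indexed by $I$ has basis $\{\opi_wx_I:D(w)=I\}$, is homogeneous of degree $\sum_{i\in I}i$, and is isomorphic to $\P_I$.
\end{theorem}

\begin{proof}
The orbit sums of monomials are a basis of the invariants over any ring, so $\FF[\bx]^W=\FF\otimes_\ZZ R^W$. By Lemma~\ref{lem:basis} the atoms are a basis of $\FF[\bx]$ over $\FF[\bx]^W$, and hence their images are an $\FF$-basis of the coinvariant algebra. If $j\notin I$ then $s_j$ fixes $x_I$, so $\opi_jx_I=0$. Now apply Lemma~\ref{lem:regular} with $v_I$ the image of $x_I$, and note that $\deg x_I=\sum_{i\in I}i$.
\end{proof}

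This completes the proof of Theorem~\ref{thm:main}. For example, when $n=3$ the summands indexed by $\emptyset$, $\{1\}$, $\{2\}$, $\{1,2\}$ have the bases
\[
\{1\},\qquad\{x_2,\ x_3\},\qquad\{x_1x_3,\ x_2x_3\},\qquad\{x_2x_3^2\}.
\]

\begin{remark}
(i) In \cite{Huang} the summands are indexed by compositions $\alpha$ of $n$. One passes to that notation by taking $I$ to be the set $D(\alpha)$ of proper partial sums of $\alpha$.

\noindent(ii) Lemma~\ref{lem:regular} may also be applied over the coefficient ring $\FF[\bx]^{\SS_n}$. It then shows that $\FF[\bx]$ is free of rank one over $\FF[\bx]^{\SS_n}\otimes_\FF H_n(0)$.
\end{remark}

\section{Coinvariant algebra of a weight lattice}\label{sec:W}

In this section we recover \cite[Theorem~5.3]{Huang}. Let $W$ be the Weyl group of a reduced root system with simple roots $\gamma_1,\ldots,\gamma_r$, fundamental weights $\lambda_1,\ldots,\lambda_r$, and weight lattice $\Lambda$. Let $R=\ZZ[\Lambda]$ be the group ring, with basis $\{e^\lambda:\lambda\in\Lambda\}$, and put
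\[
z_I:=\prod_{i\in I}e^{\lambda_i},\qquad \rho:=\lambda_1+\cdots+\lambda_r.
\]
By Demazure~\cite{Demazure}, the operators
\[
\pi_if:=\frac{f-e^{-\gamma_i}s_i(f)}{1-e^{-\gamma_i}}
\]
define an $R^W$-linear action $T_i\mapsto\opi_i:=\pi_i-1$ of the $0$-Hecke algebra. With $A$ defined as before, fact (a) takes the following form: for every $h\in R$ there is a $g\in R^W$ with $A(h)=g\,A(e^\rho)$ \cite[Chapter~VI, \S3.3]{Bourbaki}. Moreover, $R^W$ is a polynomial ring over $\ZZ$ in the orbit sums $a_1,\ldots,a_r$ of $e^{\lambda_1},\ldots,e^{\lambda_r}$ \cite[Chapter~VI, \S3.4]{Bourbaki}.

\begin{lemma}\label{lem:keyW}
For every $I\subseteq[r]$ we have
\[
R=R^Wz_I+\sum_{i\in I}\pi_iR+\sum_{i\notin I}\opi_iR.
\]
\end{lemma}

\begin{proof}
Let $K$ be the additive group generated by the elements of $R$ that are fixed by at least one $s_i$. Then $A(K)=0$, and $e^\lambda+e^{s_i\lambda}\in K$ for all $\lambda$ and $i$. Each $W$-orbit in $\Lambda$ contains exactly one dominant weight, and this weight either is fixed by some $s_i$ or is strictly dominant with trivial stabilizer. Hence each $h\in R$ is congruent modulo $K$ to a sum $\sum c_\lambda e^\lambda$ over strictly dominant weights, where $c_\lambda$ is the coefficient of $e^\lambda$ in $A(h)$. It follows that $K=\ker A$, and therefore $R=R^We^\rho+K$.

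Divide this equality by the unit $y:=z_{I^c}$, noting that $e^\rho/y=z_I$. Suppose that $s_i$ fixes $yf$. If $i\in I$ then $s_i(y)=y$, so $f=s_i(f)$ and $f=\pi_if$. If $i\notin I$ then $s_i(y)=e^{-\gamma_i}y$, so $f=e^{-\gamma_i}s_i(f)$ and $f=-\opi_if$.
\end{proof}

\begin{theorem}
Over any commutative ring $\FF$, the images of the elements $\opi_wz_{D(w)}$, $w\in W$, form an $\FF$-basis of $\FF[\Lambda]/(a_1,\ldots,a_r)$, and
\[
\FF[\Lambda]/(a_1,\ldots,a_r)=\bigoplus_{I\subseteq[r]}H_W(0)\,\opi_{w_0(I)}z_I\;\cong\;H_W(0)
\]
as left $H_W(0)$-modules. The summand indexed by $I$ has basis $\{\opi_wz_I:D(w)=I\}$ and is isomorphic to $\P_I$.
\end{theorem}

\begin{proof}
The ring $R$ is a domain on which $W$ acts faithfully. So the proof of Lemma~\ref{lem:basis}, with Lemma~\ref{lem:keyW} in place of Lemma~\ref{lem:key}, shows that the $\opi_wz_{D(w)}$ are a basis of $R$ over $\ZZ[a_1,\ldots,a_r]$. Their images are then an $\FF$-basis of the quotient. For $j\notin I$ the reflection $s_j$ fixes $z_I$, so $\opi_jz_I=0$, and Lemma~\ref{lem:regular} applies.
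\end{proof}

\begin{remark}
The freeness of $\ZZ[\Lambda]$ over $\ZZ[\Lambda]^W$ is the theorem of Pittie and Steinberg~\cite{Steinberg}. The argument above does not assume it, but proves it along the way.
\end{remark}

\section{Questions for further research}\label{sec:Q}

\subsection{Ordered set partitions}
Huang and Rhoades~\cite{HuangRhoades} constructed quotients $S_{n,k}$ of $\FF[\bx]$ that are isomorphic to the $H_n(0)$-modules on ordered set partitions of $[n]$ with $k$ blocks. The case $k=n$ is the coinvariant algebra. For $k<n$ the defining ideal is given by generators that are not all symmetric, so Lemma~\ref{lem:basis} does not immediately supply a basis. Can these modules also be decomposed by means of (\ref{eq:key}), without straightening?

\subsection{Expansion in atoms}
The proofs of Lemmas~\ref{lem:key} and~\ref{lem:basis} give a recursive way to expand a monomial in the atoms $\opi_wx_{D(w)}$, with symmetric polynomials as coefficients. The sorting step introduces signs. Is there a cancellation-free rule for the Schur expansions of these coefficients?

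\end{document}
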